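\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Aff}{\mathbf{Aff}^{\mathit{LFT}}_{\bC}}
\newcommand{\TopC}{\mathbf{Top}_{\bC}}
\newcommand{\Shi}{\operatorname{Sh}_\infty}
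\newcommand{\Hshi}{\mathbb{H}\mathrm{ypSh}_\infty}
\newcommand{\Profs}{\operatorname{Prof}(\cS)}
\newcommand{\Piet}{\widehat{\Pi}^{\et}_\infty}
\newcommand{\blank}{\,\cdot\,}

\begin{document}

\title[The profinite comparison theorem for higher stacks]{A short proof of the profinite comparison theorem for higher stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi proved that the \'etale homotopy type of any higher stack on the site of affine schemes of finite type over $\bC$ has the same profinite completion as its topological homotopy type. We deduce this theorem from the Riemann existence theorem by an induction on dimension. The proof uses no cohomology and no Postnikov towers. In particular it does not use Artin's comparison theorem for \'etale cohomology, which it recovers for constant coefficients. It also shows that the comparison equivalence is unique.
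\end{abstract}

\maketitle

\section{Introduction}

The \'etale topology of a complex variety $X$ is defined by algebra alone, yet it determines the homotopy type of the space $X_{an}$ of complex points up to profinite completion. For the fundamental group this rests on a classical result about covering spaces.

\begin{theorem}[Riemann existence {\cite[XII, 5.1]{SGA1}}]\label{thm:RET}
If $X$ is a scheme of finite type over $\bC$, then every finite covering space of $X_{an}$ is isomorphic to $Y_{an}$ for some finite \'etale map $Y\to X$.
\end{theorem}

Artin and Mazur proved the statement about homotopy types for pointed connected schemes \cite[Theorem 12.9]{AM}, and Friedlander extended it to simplicial schemes \cite{Fr}. Carchedi proved it in the $\infty$-category of profinite spaces and for all higher stacks \cite{Car}. See \cite{Ch} for related results on algebraic stacks and \cite{BGH} for a later account of the case of schemes.

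The proofs known to us have three ingredients. The first is Theorem \ref{thm:RET}. The second is Artin's comparison theorem for the cohomology of finite local systems on possibly singular schemes, whose proof in \cite[XVI, 4.1]{SGA4} uses \'etale proper base change and resolution of singularities. The third is an obstruction theory that combines the other two. In \cite{Car} it consists of twisted cohomology in $\infty$-topoi, an analysis of the spaces $B\mathrm{Aut}(K(A,n))$, and an induction along Postnikov towers.

In this paper we keep the first ingredient, for smooth varieties only, and replace the other two by one elementary induction on dimension.

\subsection{The comparison theorem}\label{sec:statement}
Let $\Aff$ be the category of affine schemes of finite type over $\bC$, and let $\cE=\Shi(\Aff,\et)$ be the $\infty$-topos of \'etale sheaves of spaces on it. The statement involves four functors. We use only their defining properties, which are as follows.

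\medskip
\textbf{Profinite completion:} A space is \emph{$\pi$-finite} if it is truncated, has finitely many components, and has finite homotopy groups. Such spaces form a full subcategory $\cS^\pi$ of the $\infty$-category $\cS$ of spaces, closed under finite limits. The $\infty$-category $\Profs$ of profinite spaces is the opposite of the $\infty$-category of left exact functors $\cS^\pi\to\cS$ \cite[\S3]{DAG}. The completion of a space $K$ is given by $\widehat K(V)=\Hom(K,V)$.

\medskip
\textbf{The \'etale homotopy type:} The functor $\Piet:\cE\to\Profs$ is the colimit preserving functor that sends an affine scheme $X$ to the profinite shape of its small \'etale $\infty$-topos. Thus $\Piet(X)(V)$ is the space of global sections of the constant sheaf with value $V$ on $X_{\et}$.

\medskip
\textbf{The topological homotopy type:} Let $\Hshi(\TopC)$ be the $\infty$-category of hypersheaves on the site of topological spaces used in \cite[\S3]{CSST}. The functors $(\blank)_{top}:\cE\to\Hshi(\TopC)$ and $\Pi_\infty:\Hshi(\TopC)\to\cS$ defined there are the colimit preserving extensions of $X\mapsto X_{an}$ and of the weak homotopy type.

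\begin{theorem}[{\cite[Theorem 1.2]{Car}}]\label{thm:main}
The square
$$\xymatrix@C=2.2cm@R=1.2cm{\Shi(\Aff,\et) \ar[r]^-{\Piet} \ar[d]_-{(\blank)_{top}} & \Profs\\
\Hshi(\TopC) \ar[r]^-{\Pi_\infty} & \cS \ar[u]_-{\widehat{(\blank)}}}$$
commutes up to equivalence. That is, $\Piet(F)\simeq\widehat{\Pi}_\infty(F_{top})$ for every $\infty$-sheaf $F$, naturally in $F$.
\end{theorem}

\subsection{Overview of our approach}
The argument has three steps.
\begin{itemize}
\item[1)] For formal reasons, it is enough to show that every map from $X_{an}$ to a $\pi$-finite space is \'etale locally homotopic to a constant (Section \ref{sec:formal}).
\item[2)] This is a special case of a statement better suited to induction: a constructible sheaf of nonempty $\pi$-finite spaces on $X_{an}$ has a section \'etale locally (Theorem \ref{thm:sections}).
\item[3)] To prove that statement, use Riemann existence to make the stalks connected. Then push the sheaf forward along $X\to\bA^d\to\bA^{d-1}$, where the first map is finite. A constructible sheaf on $\bC$ with connected stalks has a global section, so the new stalks are nonempty, and the dimension has dropped.
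\end{itemize}
Step 1) alone already removes the twisted coefficients and classifying spaces. A reader who grants Artin's theorem, as \cite{Car} does, can replace all of Section \ref{sec:constructible} by the few lines of Remark \ref{rmk:shortcut}.

Several of the ideas are borrowed. Proving a comparison \'etale locally, by fibering in curves, is Artin's method for the cohomology of smooth varieties \cite[XI, \S4]{SGA4}. Lemma \ref{lem:line} adapts to sheaves of spaces the projection argument that Nori uses for abelian sheaves \cite{Nori}. The embedding in Lemma \ref{lem:sets} is modeled on \cite[IX, 2.14]{SGA4}. Lemma \ref{lem:collar} is standard, compare \cite[\S A.2]{HA} and \cite{Tr}, as is the induction on diagonals in Proposition \ref{prop:criterion}. Haine, Holzschuh and Wolf \cite{HHW} also prove nonabelian theorems by working \'etale locally, but they reduce to the abelian theorems by means of gerbes. What we believe to be new is to run the induction on the mere existence of a section, so that no abelian theorem is needed.

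\subsection{Conventions and notation}
Our terminology for $\infty$-categories is that of \cite{HTT}, and $\Hom$ denotes a mapping space. Connected spaces are nonempty. Schemes are affine and of finite type over $\bC$, or locally closed in such a scheme. A \emph{cover} is a surjective \'etale map of affine schemes. If $T$ is a sheaf on a topological space $M$ and $M'\to M$ is continuous, then $\Gamma(M',T)$ is the space of global sections of the inverse image of $T$ on $M'$.

\section{\'Etale homotopy theory}\label{sec:formal}

In this section we characterize $\Piet$ by a local property. Let $\cP$ be the $\infty$-category of colimit preserving functors $\cE\to\Profs$.

\begin{definition}
Let $P\in\cP$. A point of $P(X)(V)$ is \textbf{constant} if it is homotopic to the image of $*\simeq P(X)(*)\to P(X)(V)$ for some point $v:*\to V$. The functor $P$ is \textbf{locally trivial} if, for every affine $X$ and every $\pi$-finite $V$, each point of $P(X)(V)$ becomes constant on the members of some \'etale covering family of $X$.
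\end{definition}

\begin{example}\label{ex:etale}
The functor $\Piet$ is locally trivial. Indeed, a constant sheaf on $X_{\et}$ is the sheafification of a constant presheaf, and every section of a sheafification comes locally from the presheaf.
\end{example}

\begin{proposition}\label{prop:criterion}
A locally trivial functor is a terminal object of $\cP$.
\end{proposition}

\begin{proof}
Colimits in $\Profs$ are pointwise limits of functors. So for $P\in\cP$ and $V\in\cS^\pi$, the functor $F\mapsto P(F)(V)$ takes colimits to limits, and is represented by an object $\Phi(V)$ of $\cE$ \cite[5.5.2.2]{HTT}. By the Yoneda lemma, $P\mapsto\Phi$ identifies $\cP^{op}$ with the $\infty$-category of left exact functors $\cS^\pi\to\cE$. The constant sheaf functor $\Delta$ is initial among these, because
$$\Nat(\Delta,\Phi)\simeq\Nat\bigl(\Hom(*,\blank),\Gamma\Phi\bigr)\simeq\Gamma\Phi(*)\simeq *,$$
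where $\Gamma$ denotes global sections. Let $\eta:\Delta\to\Phi$ be the unique map. We must show that it is an equivalence when $P$ is locally trivial.

Local triviality implies that each $\eta_V$ is an effective epimorphism. We show that $\eta_V$ is an equivalence for $n$-truncated $V$ by induction on $n$. For $n=-2$ both sides are terminal. For $n\geq-1$, regard the diagonal
$$\delta:\Delta(V)\longrightarrow\Delta(V)\times_{\Phi(V)}\Delta(V)$$
as a map over $\Delta(V\times V)$. By left exactness, its pullback along a point $(v,w)$ of $V\times V$ is $\eta_L$, where $L=*\times_V*$ is the space of paths from $v$ to $w$. This space is $\pi$-finite and $(n-1)$-truncated, so $\eta_L$ is an equivalence. The points $(v,w)$ jointly cover $\Delta(V\times V)$, so $\delta$ is an equivalence. Thus $\eta_V$ is a monomorphism as well as an effective epimorphism, and hence an equivalence.
\end{proof}

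\section{Sections of constructible sheaves}\label{sec:constructible}

In this section we carry out the induction on dimension. Topological spaces are metrizable, and a \emph{sheaf} on one is a sheaf of spaces that is $n$-truncated for some $n$.

\begin{definition}
A sheaf on $X_{an}$ is \textbf{constructible} if its stalks are $\pi$-finite and it is locally constant on each piece of a finite partition of $X$ into locally closed subvarieties.
\end{definition}

By Noetherian induction, such a partition exists if and only if every irreducible closed subvariety has a dense Zariski open subset on which the sheaf is locally constant. Inverse images along maps of schemes preserve constructibility.

\subsection{Preliminaries on sheaves}
We use three standard facts.
\begin{itemize}
\item[(S1)] A map of sheaves is an equivalence if it is one on all stalks \cite[A.3.9]{HA}.
\item[(S2)] For a compact subset $K$, the space $\Gamma(K,T)$ is the colimit of $\Gamma(W,T)$ over the open neighborhoods $W$ of $K$ \cite[7.1.5.6]{HTT}.
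\item[(S3)] If $T$ is locally constant on a compact interval $I$, then $\Gamma(I,T)\to T_t$ is an equivalence for every $t\in I$ \cite[\S A.2]{HA}.
\end{itemize}

\begin{lemma}\label{lem:collar}
Let $T$ be a sheaf on $W$.
\begin{itemize}
\item[a)] Let $W=W'\cup N$ with $W'$ and $N$ open. Suppose that $N\cong M\times\bR$, with $N\cap W'$ corresponding to $M\times(-\infty,0)$, and that $T$ is locally constant on each line $\{y\}\times\bR$. Then $\Gamma(W,T)\to\Gamma(W',T)$ is an equivalence.
\item[b)] Let $W\subset\bR^n$ be open and convex, and suppose that $T$ is locally constant along each open ray in $W$ issuing from a point $w\in W$. Then $\Gamma(W,T)\to T_w$ is an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $I$ be a compact interval containing $-1$. The direct image of $T|_{M\times I}$ on $M$ has stalk $\Gamma(\{y\}\times I,T)\simeq T_{(y,-1)}$ at $y$, by (S2) and (S3). By (S1), the restriction $\Gamma(M\times I,T)\to\Gamma(M\times\{-1\},T)$ is an equivalence. The same then holds for $I=\bR$ and $I=(-\infty,0)$, by taking the limit over an exhaustion by compact intervals. Hence $\Gamma(N,T)\simeq\Gamma(N\cap W',T)$, and the sheaf condition for $W'\cup N$ gives the claim.

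b) Apply a) with $W'$ a small ball about $w$ and $N=W\setminus\{w\}$, the lines being the rays. Then let the ball shrink.
\end{proof}

\subsection{Direct images}
Let $p:Y\to X$ be finite, let $T$ be constructible on $Y_{an}$, and let $Z\subset X$ be an irreducible closed subvariety. Then:
\begin{itemize}
\item[$(*)$] There is a smooth dense open $Z^\circ\subset Z$ such that $p^{-1}(Z^\circ)_{an}$ is a finite covering space of $Z^\circ_{an}$, possibly empty, on which $T$ is locally constant.
\end{itemize}
Indeed, $T$ is locally constant on $p^{-1}(Z)$ away from a closed subset of dimension less than $\dim Z$. Remove from $Z$ the image of that subset, the singular locus, and the locus over which $p^{-1}(Z)_{red}\to Z$ is not \'etale.

\begin{lemma}\label{lem:finite}
If $p:Y\to X$ is finite and $T$ is constructible on $Y_{an}$, then $p_*T$ is constructible, and $(p_*T)_x\simeq\prod_{p(y)=x}T_y$.
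\end{lemma}

\begin{proof}
The formula holds because $p_{an}$ is proper with finite fibers. By (S1), it shows that $p_*$ commutes with restriction to subvarieties of $X$. Direct image along a finite covering map preserves local constancy, so $p_*T$ is locally constant on each $Z^\circ$ as in $(*)$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $T$ be a constructible sheaf on $\bC^d$ with connected stalks, where $d\geq1$. For a suitable linear projection $q:\bA^d\to\bA^{d-1}$, the sheaf $q_*T$ is constructible and has nonempty stalks.
\end{lemma}

\begin{proof}
Choose a hypersurface $D=\{h=0\}$ off which $T$ is locally constant. After a linear change of coordinates, $h(s,t)$ is monic in the last variable $t$. Let $q(s,t)=s$. Then $D\to\bA^{d-1}$ is finite and surjective.

\emph{First, $q_*T$ may be computed after restriction to any subvariety $Z\subset\bA^{d-1}$.} Fix $s\in Z_{an}$, and choose $r$ so that the roots of $h(s',\blank)$ satisfy $|t|<r$ for all $s'\in\bC^{d-1}$ near $s$. For a small neighborhood $B$ of $s$ in $Z_{an}$ and any $R>r$, Lemma \ref{lem:collar}~a) with $N=B\times\{|t|>r\}$ gives
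$$\Gamma(B\times\bC,T)\simeq\Gamma(B\times\{|t|<R\},T).$$
Shrink $B$ and let $R$ decrease to $r$. By (S2), the direct image of $T|_{Z_{an}\times\bC}$ has stalk $\Gamma(\{s\}\times\{|t|\leq r\},T)$ at $s$. The answer is the same for $Z$ as for $\bA^{d-1}$, so by (S1) the canonical map from $(q_*T)|_{Z_{an}}$ to this direct image is an equivalence.

\emph{Next, we compute it over a subvariety $Z^\circ$ obtained by applying $(*)$ to $T|_D$.} Over a small open ball $B$ in the manifold $Z^\circ_{an}$, the set $D$ is the disjoint union of the graphs of continuous functions $a_1,\dots,a_m$. After rotating $t$, shrinking $B$ and reordering, we have $\operatorname{Re}a_1<\dots<\operatorname{Re}a_m$. Now apply a homeomorphism of $B\times\bC$ of the form
$$(s,x+iy)\longmapsto\bigl(s,\ u_s(x)+i(y-v_s(x))\bigr),$$
where $u_s$ and $v_s$ are piecewise linear and send $\operatorname{Re}a_k(s)$ to $k$ and to $\operatorname{Im}a_k(s)$ respectively. This lets us assume that $a_k=k$. So $T$ is locally constant on $B\times\{1,\dots,m\}$ and on its complement.

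Cover $\bC$ by the strips $W_k=\{k-1<\operatorname{Re}t<k+1\}$ for $1\leq k\leq m$, omitting the lower bound for $k=1$ and the upper bound for $k=m$. Only consecutive strips meet. Let $B'\subset B$ be any open ball and let $s\in B'$. An open ray from $(s,k)$ either lies in $B'\times\{k\}$ or misses it, and $T$ is locally constant over the overlaps of the strips. So Lemma \ref{lem:collar}~b) gives
$$\Gamma(B'\times W_k,T)\simeq T_{(s,k)},\qquad
\Gamma\bigl(B'\times(W_k\cap W_{k+1}),T\bigr)\simeq T_{(s,k+1/2)}.$$
By the sheaf condition,
\begin{equation}\label{eq:chain}
\Gamma(B'\times\bC,T)\simeq T_{(s,1)}\times_{T_{(s,3/2)}}T_{(s,2)}\times_{T_{(s,5/2)}}\cdots\times_{T_{(s,m-1/2)}}T_{(s,m)}.
\end{equation}
This is an iterated fiber product of nonempty $\pi$-finite spaces over connected $\pi$-finite spaces, so it is nonempty and $\pi$-finite. Moreover, restriction from $B$ to $B'$ is an equivalence on each strip and each overlap, and hence on the left side of \eqref{eq:chain}. Therefore $\Gamma(B\times\bC,T)\to(q_*T)_s$ is an equivalence for every $s\in B$. By (S1), $q_*T$ is constant on $B$, with value \eqref{eq:chain}. Finitely many such $Z^\circ$ partition $\bA^{d-1}$, which proves the lemma.
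\end{proof}

\subsection{\'Etale local sections}
Besides Theorem \ref{thm:RET}, we need the following classical facts about varieties.
\begin{itemize}
\item[(A1)] If $X$ is connected, so is $X_{an}$. A constructible subset of $X$ that is open in $X_{an}$ is Zariski open \cite[XII, 2.3 and 2.4]{SGA1}.
\item[(A2)] If $Y$ is normal and $Y^\circ\subset Y$ is dense and open, then each point of $Y_{an}$ has a basis of neighborhoods that meet $Y^\circ_{an}$ in a connected set. For the smooth locus this is the topological form of Zariski's main theorem \cite[III.9]{Mum}. The general case follows because a proper analytic subset does not disconnect a connected complex manifold.
\item[(A3)] If $Y\to X$ is finite and $x\in X_{an}$, there is an \'etale neighborhood $(U,u)$ of $x$ such that $Y\times_XU$ splits into open and closed pieces, each with at most one point over $u$. This holds because a finite algebra over a Henselian local ring is a product of local rings \cite[18.5.11]{EGA}.
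\end{itemize}
Direct images commute with pullback along local homeomorphisms. So for any $g:Y\to X$ and any \'etale $U\to X$ we have
\begin{equation}\label{eq:push}
\Gamma(U_{an},g_*T)\simeq\Gamma((Y\times_XU)_{an},T).
\end{equation}

\begin{lemma}\label{lem:sets}
Let $X$ be affine and let $T$ be a constructible sheaf of sets on $X_{an}$ with nonempty stalks. Then $\Gamma(U_{an},T)$ is nonempty for some cover $U\to X$.
\end{lemma}

\begin{proof}
Partition $X$ into smooth irreducible subvarieties $X_i$ on which $T$ is locally constant. The orderings of the stalks form a finite covering space of $(X_i)_{an}$ on which $T$ is constant. By Theorem \ref{thm:RET}, it comes from a finite \'etale surjection $Y_i^\circ\to X_i$. Let $Y_i$ be the normalization of the closure of $X_i$ in $Y_i^\circ$. Then $Y=\coprod Y_i$ is normal, $p:Y\to X$ is finite, and $j:Y^\circ=\coprod Y_i^\circ\to Y$ is a dense open immersion.

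On $Y^\circ_{an}$, embed $p^*T$ in the constant sheaf $\underline E$ on a finite set $E$. Since $j_*\underline E=\underline E$ by (A2), the embedding extends to a map $p^*T\to\underline E$ on $Y_{an}$. Its adjoint $T\to p_*\underline E$ is injective on stalks, because $Y^\circ\to X$ is surjective.

Let $x\in X_{an}$ and choose an element of $T_x\subset E^{p^{-1}(x)}$. By (A3) and \eqref{eq:push}, it is the germ at $u$ of a section $\sigma$ of $p_*\underline E$ over an \'etale neighborhood $(U,u)$. The locus where $\sigma$ lies in $T$ is open in $U_{an}$ and contains $u$. By Lemma \ref{lem:finite}, we can partition $U$ into finitely many connected subvarieties on which both $T$ and $p_*\underline E$ are locally constant. The locus meets each of them in an open and closed subset. By (A1) it is therefore a union of pieces, and hence Zariski open.

So $T$ has a section over an affine \'etale neighborhood of each $x$. Finitely many of these neighborhoods cover $X$, and we take their disjoint union.
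\end{proof}

\begin{theorem}\label{thm:sections}
Let $X$ be affine and let $T$ be a constructible sheaf on $X_{an}$ with nonempty stalks. Then $\Gamma(U_{an},T)$ is nonempty for some cover $U\to X$.
\end{theorem}

\begin{proof}
We may assume that $X$ is nonempty, and we use induction on $d=\dim X$. Truncation commutes with inverse images, so $\tau_{\leq0}T$ is a constructible sheaf of sets with stalks $\pi_0(T_x)$. Passing to a cover does not change $d$, so by Lemma \ref{lem:sets} we may assume that $\tau_{\leq0}T$ has a section. The fiber of $T\to\tau_{\leq0}T$ over this section is locally constant wherever $T$ is, and its stalks are components of the stalks of $T$. Replacing $T$ by this fiber, we may assume that $T$ has connected stalks.

Noether normalization gives a finite map $p:X\to\bA^d$. By Lemma \ref{lem:finite}, $p_*T$ is constructible with connected stalks. If $d=0$, its only stalk is $\Gamma(X_{an},T)$, and we are done. If $d\geq1$, Lemma \ref{lem:line} gives a projection $q$ such that $q_*p_*T$ is constructible with nonempty stalks. By induction this sheaf has a section over a cover $U'\to\bA^{d-1}$. By \eqref{eq:push}, $T$ has a section over the cover $X\times_{\bA^{d-1}}U'$ of $X$.
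\end{proof}

\section{The profinite comparison theorem}

In this section we apply Theorem \ref{thm:sections} to verify local triviality on the topological side, and then conclude.

\begin{proposition}\label{prop:null}
Let $X$ be affine, let $V$ be $\pi$-finite, and let $f:\Pi_\infty(X_{an})\to V$ be a map. Then there is an \'etale covering family $(U_i\to X)$ such that $f$ is homotopic to a constant on each $(U_i)_{an}$.
\end{proposition}

\begin{proof}
Choose a finite set $V_0$ and a map $V_0\to V$ that is surjective on components. Its homotopy fibers are nonempty and $\pi$-finite. For $W$ open in $X_{an}$, let $T(W)$ be the space of lifts of $f|_W$ to $V_0$, that is, the fiber over $f|_W$ of
$$\Hom(\Pi_\infty W,V_0)\longrightarrow\Hom(\Pi_\infty W,V).$$
This is a truncated sheaf, because $\Pi_\infty$ takes the \v{C}ech nerve of an open covering to a colimit diagram \cite{DI}. If $W$ is contractible, then evaluation at any $w\in W$ identifies $T(W)$ with the fiber of $V_0\to V$ over $f(w)$. The space $X_{an}$ is triangulable \cite{Lo}, so contractible open sets form a basis. Hence $T$ is locally constant, with nonempty $\pi$-finite stalks.

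By Theorem \ref{thm:sections}, $T$ has a section over some cover $U$. Since $U_{an}\to X_{an}$ is a local homeomorphism, this section is a lift of $f|_{U_{an}}$ to the discrete set $V_0$. By (A1), we can take the $U_i$ to be the connected components of $U$.
\end{proof}

\begin{remark}\label{rmk:shortcut}
Here is a proof of Proposition \ref{prop:null} that avoids Section \ref{sec:constructible}, if one grants that $H^n_{\et}(X,A)\to H^n(X_{an},A)$ is surjective for all affine $X$ and all finite abelian groups $A$ \cite[XVI, 4.1]{SGA4}. We may assume that $X$, and then $V$, is connected. Let $V\langle n\rangle$ be the $n$-connected cover of $V$, so that there are fiber sequences
$$V\langle n\rangle\to V\langle n-1\rangle\to K(\pi_nV,n).$$
Suppose that $f$ has been lifted to $V\langle n-1\rangle$ over some cover. For $n=1$, the obstruction to the next lift is a finite principal covering, which is algebraic by Theorem \ref{thm:RET} and trivializes itself. For $n\geq2$, the obstruction comes from an \'etale cohomology class of positive degree, so it too vanishes on a cover. For large $n$ the space $V\langle n\rangle$ is contractible.
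\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $P(F)=\widehat{\Pi}_\infty(F_{top})$ is a composite of colimit preserving functors. For affine $X$ we have $P(X)(V)=\Hom(\Pi_\infty(X_{an}),V)$, so $P$ is locally trivial by Proposition \ref{prop:null}. The functor $\Piet$ is locally trivial by Example \ref{ex:etale}. By Proposition \ref{prop:criterion}, both are terminal objects of $\cP$, and hence they are equivalent.
\end{proof}

\begin{remark}
The space of maps between two terminal objects is contractible. So the natural equivalence in Theorem \ref{thm:main} is unique, and in particular it is the one constructed in \cite{Car}.
\end{remark}

Taking $F$ to be an Artin stack gives the following case.

\begin{corollary}
The profinite \'etale homotopy type of an Artin stack $\cX$ locally of finite type over $\bC$ is the profinite completion of the homotopy type of the topological stack $\cX_{top}$.
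\end{corollary}

\begin{example}
Let $X$ be affine, with arbitrary singularities, and let $A$ be a finite abelian group. Evaluating Theorem \ref{thm:main} on $V=K(A,n)$ and taking components gives $H^n_{\et}(X,A)\cong H^n(X_{an},A)$. Artin's comparison isomorphism for these groups is thus a consequence of the proof.
\end{example}

\end{document}
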